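\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Sect}[2]{\section*{#1.\quad #2}\stepcounter{section}}
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\CC{{\bf C}}
\def\UU{{\cal U}}\def\A{{\cal A}}\def\B{{\cal B}}\def\N{{\cal N}}
\def\HH{{\cal H}}\def\OO{{\cal O}}\def\I{{\cal I}}
\def\m{\mu_0}\def\e{\epsilon}\def\ev{{\rm ev}}\def\ad{{\rm ad}\,}
\def\gl{\widehat{gl_{n+1}}}\def\bT{\bar T}

\begin{document}
\title{Simplicity of toroidal algebras and their embedding in a
completion of $U_q(\widehat{gl_{n+1}})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
(1) The kernel of Miki's homomorphism from the toroidal algebra
$U_q(sl_{n+1,tor})$ $(n\ge2)$ to a completion of $U_q(\gl)$ is shown to be
generated by the single central element $k_0\cdots k_n-1$. For this we
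determine exactly when the toroidal algebra becomes simple after its two
central elements are specialized. In particular the specialized algebra acts
faithfully on every highest weight module of $U_q(\gl)$, apart from
explicitly given levels.
(2) The relation between the toroidal parameter and the level, under which
the homomorphism was constructed, is shown to be necessary.
\end{abstract}

\Sect{I}{Introduction}

The quantum toroidal algebra $\UU_\mu$ of \cite{GKV}\cite{VV} depends on a
parameter $\mu$ besides $q$, and has two central elements $C$ and
$K=k_0\cdots k_n$. Set $\m=q^{n+1}$. In \cite[Theorem 1]{M1}, Miki
constructed homomorphisms
\[
\ev_\e:\UU_{(\m C^2)^\e}\to\hat U_q(\gl),\qquad(\e=\pm1),
\]
which make every highest weight module of $U_q(\gl)$ a toroidal module. For
level 1 modules and for integrable modules, toroidal actions were obtained by
other methods in \cite{S} and \cite{TU}. In \cite{FJM} a detailed proof of
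Miki's theorem is given and the toroidal highest weights are computed. The
theorem is carried over to $gl_{m|n}$ in \cite{BM}. Its Yangian counterpart
is studied in \cite{G}\cite{K}, and the problem of finding the kernel of that
counterpart is raised in \cite{U}. To our knowledge the kernel of $\ev_\e$
has not been determined either.

We sharpen Miki's theorem in two directions. In Sect.~IV we prove
\[
{\rm Ker}\,\ev_\e=(K-1).
\]
Thus the toroidal algebra with $K=1$ is a subalgebra of $\hat U_q(\gl)$. This
is in contrast with Jimbo's homomorphism to $U_q(gl_{n+1})$ \cite{J}, whose
kernel is large. Moreover, a highest weight module on which $C$ acts as $c$
has annihilator $(C-c,K-1)$ if and only if neither $c$ nor $\m c$ is a root
of unity. For $c=q^l$, $l\in\Z$, this excludes only level $0$ and the
critical level. These results rest on Sect.~III, where we show that
$\UU_\mu/(C-c,K-\gamma)$ is simple if and only if $(c^2,\gamma^2)\ne(1,1)$
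and neither $\m\mu$ nor $\m/\mu$ is a root of unity. In Sect.~V we prove a
converse of Miki's theorem: for no other $\mu$ do all highest weight modules
of a given level extend to $\UU_\mu$.

The closest earlier result is that of Biswal and Sierra \cite{BS}, who showed
by a growth argument that the enveloping algebra of an affine Lie algebra is
simple at non-zero level. Our proof is different and uses the currents. Other
borrowed ideas are indicated where they occur. We do not treat $n=1$ or the
Yangian, nor do we compute the annihilators at the excluded levels.

\Sect{II}{Definition of algebras}

We work over $\CC$ with $q$ transcendental, and assume $n\ge2$. The algebras
of \cite{M1} are defined over $\Q(q)$, and we extend their scalars. Our
statements on simplicity and on kernels descend to $\Q(q)$.

\subsection{The toroidal algebra}

Let $(a_{ij})_{0\le i,j\le n}$ be of type $A_n^{(1)}$, the indices being read
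modulo $n+1$. Put $Q=\oplus\Z\alpha_i$, $Q_+=\oplus\Z_{\ge0}\alpha_i$,
$\delta=\sum\alpha_i$ and $(\alpha_i|\alpha_j)=a_{ij}$. For
$\mu\in\CC^\times$, put $\kappa_{n0}=\mu$, $\kappa_{0n}=\mu^{-1}$, and
$\kappa_{ij}=1$ otherwise. Set
\[
[r]=\frac{q^r-q^{-r}}{q-q^{-1}},\qquad
b_{ij}(r)=\frac{[ra_{ij}]}{r}\kappa_{ij}^{-r},\qquad
g_{ij}(x)=\frac{q^{a_{ij}}\kappa_{ij}x-1}{\kappa_{ij}x-q^{a_{ij}}}.
\]
The algebra $\UU_\mu$ has generators $E_{i,m},F_{i,m},h_{i,r}$ $(m\in\Z,\
r\in\Z\setminus\{0\})$ and mutually commuting invertible generators
$k_i,C,D$, with $C$ central. We write $X_i(z)=\sum X_{i,m}z^{-m}$ $(X=E,F)$,
$\delta(z)=\sum_{m\in\Z}z^m$ and
\[
\phi_i^\pm(z)=k_i^{\mp1}\exp\Bigl(\mp(q-q^{-1})\sum_{r>0}h_{i,\mp r}
z^{\pm r}\Bigr).
\]
In terms of the $h_{i,r}$, the relations of \cite[Sect.~II]{M1} read
\begin{gather}
DX_{i,m}D^{-1}=q^mX_{i,m}\quad(X=E,F,h),\qquad[k_i,h_{j,r}]=0,\\
k_iE_j(z)k_i^{-1}=q^{a_{ij}}E_j(z),\qquad
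k_iF_j(z)k_i^{-1}=q^{-a_{ij}}F_j(z),\\
[h_{i,r},h_{j,s}]=\delta_{r+s,0}\,b_{ij}(r)\frac{C^r-C^{-r}}{q-q^{-1}},
\label{hh}\\
\begin{aligned}
{[h_{i,r},E_j(z)]}&=b_{ij}(r)C^{\min(r,0)}z^rE_j(z),\\
[h_{i,r},F_j(z)]&=-b_{ij}(r)C^{\max(r,0)}z^rF_j(z),
\end{aligned}\label{he}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}
\bigl(\delta(Cw/z)\phi_i^-(z)-\delta(Cz/w)\phi_i^+(w)\bigr),\label{ef}\\
(\kappa_{ij}z-q^{a_{ij}}w)E_i(z)E_j(w)
=(q^{a_{ij}}\kappa_{ij}z-w)E_j(w)E_i(z),\label{ee}\\
[E_i(z),E_j(w)]=0\quad(a_{ij}=0),\label{comm}\\
\begin{aligned}
&E_i(z_1)E_i(z_2)E_j(w)-[2]E_i(z_1)E_j(w)E_i(z_2)\\
&\qquad+E_j(w)E_i(z_1)E_i(z_2)+(z_1\leftrightarrow z_2)=0\quad(a_{ij}=-1),
\end{aligned}\label{serre}
\end{gather}
together with (\ref{ee})--(\ref{serre}) with $E,q$ replaced by $F,q^{-1}$. The
algebra $\UU_{(\m C^2)^\e}$ is defined by substituting $(\m C^2)^\e$ for
$\mu$. None of these toroidal algebras is completed. They are graded by
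$Q\oplus\Z$, the degrees of $E_{i,m},F_{i,m},h_{i,r}$ being
$(\alpha_i,m),(-\alpha_i,m),(0,r)$.

A prime indicates that $D$ is omitted. For $c,\gamma\in\CC^\times$ set
\[
\UU'_\mu(c,\gamma)=\UU'_\mu/(C-c,K-\gamma),\qquad
\UU_\mu(c,\gamma)=\UU_\mu/(C-c,K-\gamma).
\]
Then $\UU_\mu(c,\gamma)=\oplus_{j\in\Z}\,\UU'_\mu(c,\gamma)D^j$. Statements
about the $E$'s are transferred to the $F$'s by the anti-automorphism $\omega$
of $\UU'_\mu$ given by $E_i(z)\leftrightarrow F_i(z)$,
$\phi_i^\pm(z)\mapsto\phi_i^\pm(Cz)$, $C\mapsto C^{-1}$.

We call $\mu$ {\em regular} if neither $\m\mu$ nor $\m/\mu$ is a root of
unity. Since
\begin{equation}
\det(b_{ij}(r))=([r]/r)^{n+1}(\m^r+\m^{-r}-\mu^r-\mu^{-r}),\label{det}
\end{equation}
this means that all the matrices $(b_{ij}(r))$ are invertible. Their proper
principal submatrices are invertible for every $\mu$.

\subsection{Two results of Miki}

Let $U=U_q(\widehat{sl_{n+1}})$ be defined by the above relations with
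$1\le i,j\le n$. Its Chevalley generators are denoted by $e_i,f_i,\bar k_i$
$(0\le i\le n)$, where $\bar k_i=k_i$ for $i\ne0$ and
$\bar k_0\cdots\bar k_n=C$.

For $U_q(\gl)$ and its completion $\hat U_q(\gl)$ we refer to \cite{M1}. The
former is generated by $U$, invertible Cartan elements $t_k$, and Heisenberg
generators $a_{k,r}$ $(1\le k\le n+1,\ r\ne0)$. For fixed $r$, the span of the
$a_{k,r}$ has the basis $h_{1,r},\dots,h_{n,r},a_{n+1,r}$. In this basis the
last element can be replaced by one commuting with $U'$. A highest weight
module is a module generated by a common eigenvector $v\ne0$ of $t_k,C,D$
which is killed by the $e_i$ and the $a_{k,r}$ $(r>0)$. The completion acts on
such modules.

\begin{pro}[{\cite[Theorem 1]{M1}}]\label{pro:ev}
For $\e=\pm1$ there is a homomorphism
$\ev_\e:\UU_{(\m C^2)^\e}\to\hat U_q(\gl)$ which fixes $C$, $D$ and the
generators with index $i\ne0$. It satisfies
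\[
\ev_\e(K)=1,\qquad
\ev_\e(h_{0,r})\in u_r(C^r-C^{-r})a_{n+1,r}+\sum_{i=1}^n\CC h_{i,r},
\]
where $u_r$ is a unit of $\CC[C^{\pm1}]$.
\end{pro}

This map is called $f_\e$ in \cite{M1}. The two displayed properties are read
off from the formula for $f_\e(\phi_0^\pm(z))$ given there.

Let $\iota_v:U'\to\UU'_\mu$ send each Drinfeld generator to the generator of
the same name. Let $\iota_h:U'\to\UU'_\mu$ send $e_i,f_i,\bar k_i$ to
$E_{i,0},F_{i,0},k_i$. By (\ref{he}) and (\ref{ef}), the two images generate
$\UU'_\mu$. The next result is \cite[Proposition 1]{M3}, based on \cite{M2}.
It is recalled in \cite[Sect.~1.4]{T}.

\begin{pro}\label{pro:theta}
There is an isomorphism $\theta:\UU'_\mu/(C-1)\to\UU'_\mu/(K-1)$ such that
$\theta\iota_h=\iota_v$ and $\theta\iota_v\chi=\iota_h$. Here $\chi$ is an
automorphism of $U'/(C-1)$ which is independent of $\mu$, fixes $e_i,f_i,k_i$
for $i\ne0$, and reverses the grading by modes.
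\end{pro}

It follows that $\theta(K)=C$, and that $\theta$ transforms degrees by
\begin{equation}
(\alpha_i,0)\mapsto(\alpha_i,0)\ \ (i\ne0),\qquad
(\delta,0)\mapsto(0,1),\qquad(0,1)\mapsto(-\delta,0).\label{deg}
\end{equation}

\subsection{Triangular decomposition}

In this subsection $\mu,c,\gamma$ may be units of any commutative $\CC$
algebra $\OO$, and $\A=\UU'_\mu(c,\gamma)$ is taken over $\OO$. Let $\N^+$ be
the algebra with generators $E_{i,m}$ and relations
(\ref{ee})--(\ref{serre}), and define $\N^-$ likewise from the $F_{i,m}$. Let
$\HH$ be the algebra defined by (\ref{hh}) with $C=c$. Set
$\A^0=\OO[k_1^{\pm1},\dots,k_n^{\pm1}]\otimes\HH$.

The symbol $\oint$ means the constant term in the variables of the currents
which follow it. For a Laurent polynomial $p$ and
$x=\oint p\,E_{i_1}(z_1)\cdots E_{i_m}(z_m)$, relations (\ref{he}) and
(\ref{ef}) give
\begin{gather}
(q-q^{-1})[x,F_j(w)]=\phi_j^-(cw)\,x_j^-(cw)-\phi_j^+(w)\,x_j^+(w/c),
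\label{xf}\\
x_j^\pm(u)=\sum_{a:\,i_a=j}\oint p|_{z_a=u}\prod_{b<a}g_{ji_b}(u/z_b)^{-1}
\prod_{b\ne a}E_{i_b}(z_b).\label{xpm}
\end{gather}
Here the last product keeps the original order, and $x_j^\pm(u)$ is expanded
as a Laurent series in $u^{\pm1}$.

\begin{pro}\label{pro:tri}
The multiplication $\N^-\otimes\A^0\otimes\N^+\to\A$ is bijective. The series
$x_j^\pm(u)\in\N^+((u^{\pm1}))$ depend only on $x\in\N^+$.
\end{pro}

\begin{proof}
The two terms of (\ref{xf}) have coefficients in $k_j\HH\N^+$ and
$k_j^{-1}\HH\N^+$, and the $\phi_j^\pm$ are invertible. So the second claim
follows from the first. For $c=1$, $\kappa_{ij}=1$ and any symmetrizable
Cartan matrix, the triangular decomposition is \cite[Theorem 3.2]{H}. We
reduce to that case.

If (\ref{ee})--(\ref{serre}) and their analogues for $F$ are omitted, the
remaining relations are straightening rules. They are consistent, because by
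(\ref{hh}) and (\ref{he}) the two sides of (\ref{ef}) have the same commutator
with each $h_{l,r}$. This gives the decomposition with free algebras in place
of $\N^\pm$. The ideal of the omitted $E$ relations is stable under
$\ad h_{i,r}$. Hence, as in \cite[Sect.~3.3.2]{H} and using $\omega$, it
suffices to show that the coefficients of $x_j^\pm(u)$ lie in this ideal when
$x$ is one of these relations.

Formula (\ref{xpm}) does not contain $c$. Since $x$ involves at most two
indices, $\kappa_{ij}$ is removed by rescaling the variables of one index. The
assertion is then a consequence of \cite[Theorem 3.2]{H} in rank two, by the
argument at the start of this proof.
\end{proof}

\Sect{III}{Ideals of $\UU_\mu(c,\gamma)$}

Until Theorem \ref{thm:simple}, $\mu$ is regular and
$\A=\UU'_\mu(c,\gamma)$ is taken over $\CC$. By (\ref{he}), the span of
$h_{0,r},\dots,h_{n,r}$ has a basis $H_{0,r},\dots,H_{n,r}$ such that
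\begin{equation}
[H_{i,r},E_j(z)]=\delta_{ij}z^rE_j(z),\qquad
[H_{i,r},F_j(z)]=-\delta_{ij}c^{|r|}z^rF_j(z).\label{H}
\end{equation}

\subsection{Action of symmetric Laurent polynomials}

For $\alpha=\sum m_i\alpha_i\in Q_+$, take variables $z_{i,a}$
$(1\le a\le m_i)$. Let $R_\alpha$ be the ring of Laurent polynomials in them
invariant under $G=\prod S_{m_i}$. For an ordering $\pi$ of the variables, let
$E_\pi$ be the product of the $E_i(z_{i,a})$ in that order. The component
$\N_\alpha^+$ is an $R_\alpha$ module by
\[
P\cdot\oint pE_\pi=\oint PpE_\pi.
\]
Indeed, $R_\alpha$ is generated by the power sums $\sum_az_{i,a}^r$, and these
act by derivations preserving (\ref{ee})--(\ref{serre}). The module is
finitely generated, since the ring of all Laurent polynomials is finite over
$R_\alpha$. So far this holds for any $\mu$ and over any $\OO$. For regular
$\mu$ the power sum acts as $\ad H_{i,r}$. We treat the component
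$\N^-_\alpha$ of weight $-\alpha$ in the same way.

\begin{lem}\label{lem:rank}
The $R_\alpha$ modules $\N_\alpha^\pm$ have rank at most one.
\end{lem}

\begin{proof}
Let $L$ be the field of rational functions in the $z_{i,a}$, so that $L^G$ is
the fraction field of $R_\alpha$. The map $p\mapsto\oint pE_\pi$ extends to an
$L^G$ linear map $e_\pi:L\to L^G\otimes_{R_\alpha}\N_\alpha^+$. By (\ref{ee})
its image does not depend on $\pi$. Hence it is surjective.

Take the lexicographic ordering and put
$\Delta=\prod_i\prod_{a<b}(z_{i,a}-q^2z_{i,b})$. By (\ref{ee}), $\Delta E_\pi$
is antisymmetric under $G$. So the surjection $p\mapsto e_\pi(\Delta p)$
factors through the antisymmetrizer of $L$, whose image has dimension one over
$L^G$. For $\N^-$ apply $\omega$.
\end{proof}

The next proposition amounts to the embedding of $\N^+$ in a shuffle algebra.
For generic parameters this is proved in \cite{N}, and the corresponding
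non-degeneracy of the Hopf pairing is stated for all regular $\mu$ in
\cite[Theorem 1.7]{FT}. As we need $\mu\in q^{\Z}$ as well, we give a proof.
It adapts the integrability argument familiar from the quantum version of the
Gabber--Kac theorem \cite{GK}.

\begin{pro}\label{pro:tf}
The $R_\alpha$ modules $\N_\alpha^\pm$ are torsion free.
\end{pro}

\begin{proof}
It is enough to treat $\N^+$. We use induction on the height of $\alpha$, the
case $\alpha=0$ being trivial. Suppose $Px=0$ with $0\ne P\in R_\alpha$ and
$0\ne x\in\N^+_\alpha$.

If $m_j>0$, formula (\ref{xpm}) gives $P|_{z_{j,m_j}=u}\cdot x_j^\pm(u)=0$.
The first factor is a non-zero element of $R_{\alpha-\alpha_j}[u^{\pm1}]$.
Comparing leading coefficients in $u$ and using the induction hypothesis, we
get $x_j^\pm(u)=0$. Hence $x$ commutes with every $F_{j,l}$.

Fix $i$. Choose $m$ larger than all the modes in some expression of $x$, and
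put $e=E_{i,m}$, $f=F_{i,-m}$, $t=c^mk_i$. These satisfy the relations of
$U_q(sl_2)$, which therefore acts on $\A$ by
\[
e\triangleright y=ey-tyt^{-1}e,\qquad f\triangleright y=[f,y]t,\qquad
t\triangleright y=tyt^{-1}.
\]
By (\ref{comm}) and (\ref{serre}), $e^2\triangleright E_{j,l}=0$ for $j\ne i$.
By (\ref{ee}), $e\triangleright E_{i,m-1}=0$ and
\[
e\triangleright E_{i,l}=q^2E_{i,m-1}E_{i,l+1}-E_{i,l+1}E_{i,m-1}
\qquad(l<m-1).
\]
Thus for $l<m$, the element $e^s\triangleright E_{i,l}$ is a combination of
products $E_{i,l_0}\cdots E_{i,l_s}$ with $l_a<m$ and $\sum(m-l_a)=m-l$. It
vanishes for $s\ge m-l$. As $e$ acts by a twisted derivation, there is a
largest $s\ge0$ with $e^s\triangleright x\ne0$. From $f\triangleright x=0$ we
obtain
\[
0=fe^{s+1}\triangleright x=-[s+1][(\alpha_i|\alpha)+s]\,e^s\triangleright x.
\]
Hence $(\alpha_i|\alpha)=-s\le0$.

This holds for every $i$, while
$\sum_i(\alpha_i|\alpha)=(\delta|\alpha)=0$. So $s=0$ for every $i$, and $x$
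commutes with $k_i$ and $E_{i,m}$. It then commutes with $[E_{i,m},F_{i,l}]$
for all $l>-m$, hence with $\phi_i^-(z)$ and with all $h_{i,r}$ $(r>0)$. By
(\ref{H}), every power sum of positive degree kills $x$. If $m_j>0$, the ideal
generated by these power sums contains the unit $\prod_az_{j,a}$. Thus $x=0$,
a contradiction.
\end{proof}

Put $R_{\beta\alpha}=R_\beta\otimes R_\alpha$, and denote the variables of
$R_\beta$ by $w_{i,b}$. The following lemma is proved in Appendix A.

\begin{lem}\label{lem:sym}
Let $N\ge1$, and let $S$ be the polynomial ring in indeterminates $P_{i,r}$
$(0\le i\le n,\ |r|\ge N)$. Define
\[
\rho_{\beta\alpha}:S\to R_{\beta\alpha},\qquad
P_{i,r}\mapsto\sum_az_{i,a}^r-c^{|r|}\sum_bw_{i,b}^r.
\]
(1) The image of $\rho_{\beta\alpha}$ contains a non-zero ideal of
$R_{\beta\alpha}$.

\noindent
(2) The prime ideals ${\rm Ker}\,\rho_{\beta\alpha}$ are pairwise distinct.
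\end{lem}

\subsection{Simplicity}

Let $I$ be a non-zero two-sided ideal of $\A$. For a generating series, we
write $\equiv0$ if all its coefficients belong to $I$. By a {\em relation} we
mean a non-zero Laurent polynomial $\Phi$ in
$w_1,\dots,w_l,z_1,\dots,z_m$ with coefficients in $\A^0$ such that
\begin{equation}
F_{j_1}(w_1)\cdots F_{j_l}(w_l)\,\Phi\,E_{i_1}(z_1)\cdots E_{i_m}(z_m)
\equiv0\label{rel}
\end{equation}
for some $l,m\ge0$ and some indices. We shall find a relation, make it scalar,
and then remove the currents one at a time.

\begin{lem}\label{lem:rel}
A relation exists.
\end{lem}

\begin{proof}
Take $0\ne x\in I$ and write $x=\sum x_{\beta\alpha}$ with
$x_{\beta\alpha}\in\N_\beta^-\otimes\A^0\otimes\N_\alpha^+$. Let
$R_{\beta\alpha}$ act on the two outer factors. Choose $N$ such that the middle
factors of $x$ contain no $h_{i,r}$ with $|r|\ge N$. On elements with such
middle factors, $\ad H_{i,r}$ $(|r|\ge N)$ acts componentwise as
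$\rho_{\beta\alpha}(P_{i,r})$, by (\ref{hh}) and (\ref{H}). Therefore
\[
\sum_{\beta,\alpha}\rho_{\beta\alpha}(P)x_{\beta\alpha}\in I\qquad(P\in S).
\]
Among the pairs with $x_{\beta\alpha}\ne0$, fix one for which
${\rm Ker}\,\rho_{\beta\alpha}$ is minimal. By Lemma \ref{lem:sym} (2), some
$P\in S$ lies outside this prime ideal and in the kernels of all the other
such pairs. Put $R=R_{\beta\alpha}$. Lemma \ref{lem:sym} (1) now yields
$0\ne\Delta\in R$ with $R\Delta x_{\beta\alpha}\subset I$.

By Lemma \ref{lem:rank} and Proposition \ref{pro:tf}, each factor of
$M=\N_\beta^-\otimes\N_\alpha^+$ embeds in the corresponding fraction field.
So $M$ embeds in the fraction field of $R$. Write
$x_{\beta\alpha}=\sum_sy_s\otimes a_s$ with $0\ne y_s\in M$ and linearly
independent $a_s\in\A^0$. There are non-zero $\Delta',\Delta_s\in R$ with
$\Delta'y_s=\Delta_sy_1$. Hence
$\sum_s\Delta\Delta_sy\otimes a_s\in I$ for all $y\in Ry_1$. As $M$ is finitely
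generated, $\Delta''M\subset Ry_1$ for some $\Delta''\ne0$. Then
$\Phi=\Delta''\Delta\sum_s\Delta_sa_s$ is a relation, for any orderings of the
$w_{i,b}$ and the $z_{i,a}$.
\end{proof}

By (\ref{ef}) and (\ref{ee}), any two currents $X,Y$ among the $E_i,F_i$
satisfy
\begin{equation}
p(x,y)X(x)Y(y)=p'(x,y)Y(y)X(x)\label{loc}
\end{equation}
with non-zero polynomials $p,p'$. For an $E$ and an $F$, take
$p=p'=(x-cy)(cx-y)$.

\begin{lem}\label{lem:scalar}
There is a relation with coefficients in $\CC$.
\end{lem}

\begin{proof}
Write a relation as $\Phi=\sum_{\nu\in\Z^n}k^\nu\Phi_\nu$, where
$k^\nu=k_1^{\nu_1}\cdots k_n^{\nu_n}$ and $\Phi_\nu$ has coefficients in
$\HH$. Using ordered monomials, regard $\Phi_\nu$ as a polynomial in the
$H_{j,r}$, and let $d_\nu$ be its degree. Among all relations, with any number
of currents, choose one minimizing $\sum_{\Phi_\nu\ne0}(1+d_\nu)$.

Let $u$ be a new variable. We have $E_i(u)\Phi=\tau_i(\Phi)E_i(u)$, where
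$\tau_i$ is the substitution
\[
k_j\mapsto q^{-a_{ij}}k_j,\qquad H_{j,r}\mapsto H_{j,r}-\delta_{ij}u^r.
\]
Multiply (\ref{rel}) by $E_i(u)$ on the left, and move $E_i(u)$ to the right
end by (\ref{loc}). We find a non-zero scalar polynomial $p$ such that
$p\tau_i(\Phi)$ satisfies (\ref{rel}) with $E_i(u)$ appended. Multiplication on
the right shows that $p\Phi$ does so too.

Fix $\nu$ with $\Phi_\nu\ne0$ and put $s_i=q^{-\sum_ja_{ij}\nu_j}$. In
$p(\tau_i-s_i)\Phi$ the component $\nu$ vanishes or has lower degree, no other
degree rises, and no new component appears. By minimality,
$\tau_i\Phi=s_i\Phi$ for all $i$. The top degree terms of this equation show
that $\Phi_{\nu'}=0$ for $\nu'\ne\nu$, since the Cartan matrix of type $A_n$
is invertible. The terms of degree $d_\nu-1$ give
\[
\sum_ru^r\,\partial\Phi_\nu^{\rm top}/\partial H_{i,r}=0\qquad(0\le i\le n).
\]
Hence $d_\nu=0$. The invertible factor $k^\nu$ can be moved to the left in
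(\ref{rel}) and cancelled.
\end{proof}

The next argument resembles the proof that vertex operators of a simple vertex
algebra have no zero divisors \cite{DL}.

\begin{lem}\label{lem:one}
If $c^2\ne1$, then $I=\A$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:scalar}, $\Delta X_1(x_1)\cdots X_m(x_m)\equiv0$ for some
currents $X_a$ and some scalar Laurent polynomial $\Delta\ne0$. Take $m$
minimal. If $m=0$ we are done, so suppose $m>0$.

Put $W=X_1(x_1)\cdots X_{m-1}(x_{m-1})$, $X=X_m$ and $x=x_m$. Define $Y$ by
$\{X,Y\}=\{E_i,F_i\}$. By (\ref{loc}), $pY(u)W=p'WY(u)$ with non-zero
polynomials $p,p'$ which do not contain $x$. Multiplying $\Delta WX(x)\equiv0$
by $Y(u)$ on either side, we get
\[
\Delta p'\,W\,[X(x),Y(u)]\equiv0.
\]
Let $X=E_i$. Multiplication by $1-cx/u$ removes the term with $\phi_i^+$ in
(\ref{ef}). The constant term in $u$ is then
\[
(1-c^2)\,\Delta\,p'|_{u=x/c}\,W\phi_i^-(x)\equiv0.
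\]
If $X=F_i$, multiplication by $1-cu/x$ gives in the same way
\[
(1-c^2)\,\Delta\,p'|_{u=cx}\,W\phi_i^-(cx)\equiv0.
\]
In both cases the scalar factor is non-zero, because $p'$ does not contain
$x$. The coefficient of the highest power of $x$ gives $\Delta'Wk_i\equiv0$
with $\Delta'\ne0$. This contradicts the minimality of $m$.
\end{proof}

\begin{thm}\label{thm:simple}
Let $\mu,c,\gamma\in\CC^\times$. Each of the algebras $\UU'_\mu(c,\gamma)$ and
$\UU_\mu(c,\gamma)$ is simple if and only if $\mu$ is regular and
$(c^2,\gamma^2)\ne(1,1)$.
\end{thm}

\begin{proof}
Assume the two conditions. If $c^2\ne1$, then $\A=\UU'_\mu(c,\gamma)$ is simple
by Lemma \ref{lem:one}. If $c=1$, then $\theta$ identifies $\A$ with
$\UU'_\mu(\gamma,1)$, which is simple. The case $c=-1$ reduces to $c=1$ by the
automorphism $C\mapsto-C$, $E_{i,m}\mapsto(-1)^mE_{i,m}$,
$h_{i,r}\mapsto(-1)^rh_{i,r}$ $(r>0)$ which fixes the other generators.

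In a non-zero ideal of $\UU_\mu(c,\gamma)$, take a non-zero element
$y=\sum_{j=0}^sx_jD^j$, $x_j\in\A$, with $s$ minimal. The constant terms of
such elements, together with $0$, form a non-zero ideal of $\A$. So we may
assume $x_0=1$. For $h=h_{1,r}$ the commutator $[h,y]$ is shorter than $y$,
hence zero. Thus $hx_s=q^{rs}x_sh$. Take $r$ larger than the absolute values
of all modes in the middle factors of $x_s$. Then the parts of $hx_s$ and
$x_sh$ whose middle factors contain $h$ are equal and non-zero. Therefore
$s=0$ and $y=1$.

Conversely, let $\mu$ be non-regular. By (\ref{det}), for some $r>0$ a non-zero
combination $Z_r$ of the $h_{i,r}$ is central in $\A$. Since $\HH$ has a
polynomial associated graded ring, $1\notin Z_r\A^0$. By Proposition
\ref{pro:tri}, $Z_r\A$ is a proper ideal, and it is stable under conjugation
by $D$. Finally, if $c^2=\gamma^2=1$, there is a one dimensional module on
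which the $E$'s, $F$'s and $h$'s vanish, $k_0=\gamma$, and
$k_1=\cdots=k_n=D=1$.
\end{proof}

In particular, for regular $\mu$, Saito's level 1 modules \cite{S} are faithful
modules of $\UU_\mu(q,1)$.

\Sect{IV}{Kernel of the homomorphism $\ev_\e$}

\subsection{Highest weight modules}

\begin{pro}\label{pro:ann}
Let $V$ be a highest weight module of $U_q(\gl)$ with $C=c$, and let
$\UU_\mu$, $\mu=(\m c^2)^\e$, act on it through $\ev_\e$. The annihilator of
$V$ is $(C-c,K-1)$ if and only if neither $c$ nor $\m c$ is a root of unity.
\end{pro}

\begin{proof}
We have $\{\m\mu,\m/\mu\}=\{(\m c)^2,c^{-2}\}$. So the condition says that
$\mu$ is regular, and it implies $c^2\ne1$. If it holds, $\UU_\mu(c,1)$ is
simple and acts faithfully.

If it fails, take $Z_r$ as above. It is enough to show that $Z=\ev_\e(Z_r)$
kills $V$. If $c^{2r}=1$, Proposition \ref{pro:ev} shows that $Z$ is a
combination of $h_{1,r},\dots,h_{n,r}$. It commutes with $E_1,\dots,E_n$, so it
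is zero. If $c^{2r}\ne1$, the $\ev_\e(h_{i,-r})$ span all the $a_{k,-r}$. Then
$Z$ commutes with every generator of $U_q(\gl)$ other than $D$. Since it kills
the highest weight vector, it kills $V$.
\end{proof}

\subsection{Flatness in the parameter}

In Proposition \ref{pro:ev}, $C$ is a generator and not a number. To find the
kernel we must therefore exclude torsion over $\CC[C^{\pm1}]$.

Put $\OO=\CC[t^{\pm1}]$. Let $M$ be a countably generated $\OO$ module and
$x\in M$. If $x$ is a torsion element, its image in $M/(t-a)M$ is zero for all
but finitely many $a\in\CC^\times$. On the other hand,
\begin{equation}
x\text{ not torsion}\ \Longrightarrow\ x\notin(t-a)M
\text{ for all but countably many }a.\label{count}
\end{equation}
Indeed, there is an $\OO$ linear map $M\to\CC(t)$ sending $x$ to $1$, and its
values have only countably many poles in all.

\begin{pro}\label{pro:flat}
The algebras $\N^\pm$ over $\OO$ with parameter $t$ are torsion free $\OO$
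modules.
\end{pro}

\begin{proof}
Let $T^\pm$ be the torsion submodules, which are graded ideals of $\N^\pm$. By
$\omega$ it suffices to show $T^+=0$. Suppose not. Each $T_\alpha^+$ is
finitely generated over the Noetherian ring $\OO\otimes R_\alpha$, so it is
killed by one non-zero polynomial in $t$. Hence $T^+\ne(t-\mu)T^+$ for some
$\mu\in\CC^\times$.

Let $\B_t=\UU'_t(1,1)$ over $\OO$ and $\B=\UU'_\mu(1,1)$. A bar denotes the
image in $\B$. Since $T^+\cap(t-\mu)\N^+=(t-\mu)T^+$, we have $\bT^+\ne0$. Over
$\OO$ a tensor product of torsion free modules is torsion free. So by
Proposition \ref{pro:tri} the torsion ideal of $\B_t$ is
\begin{equation}
T=T^-\A^0\N^++\N^-\A^0T^+.\label{T}
\end{equation}
Let $\I\subset\B$ be the kernel of the character $E,F,h\mapsto0$,
$k_i\mapsto1$, and set $Y=\bT/\I\bT$. Grade $Y$ by $(l,m)\in\Z^2$, where $l$ is
the coefficient of $\alpha_0$ and $m$ is the total mode. We prove three claims:
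\begin{itemize}
\item[(a)] $Y\ne0$;
\item[(b)] $Y$ has no component with $l=0$;
\item[(c)] the set of degrees of $Y$ is stable under $SL_2(\Z)$.
\end{itemize}
They are contradictory, because every $SL_2(\Z)$ orbit in $\Z^2$ meets the line
$l=0$.

(a) Consider the right module $M=\B/(\I\cap\bar\N^-\bar\A^0)\B$ with generator
$v$. It is identified with $\bar\N^+$ and graded by height. We have
$v\bT=\bT^+$ and $v\I=M_{>0}=M_1\B$. Also $M_1F_{i,m}\subset M_0\cap v\I=0$. By
(\ref{T}),
\[
v\I\bT=M_1\bT\subset M_1\bT^+.
\]
The right hand side has no component of the lowest height occurring in
$\bT^+$. Thus $\I\bT\ne\bT$.

(b) The subspace $T^-$ is stable under $\ad h_{i,r}$ and under conjugation by
$k_i$, so $T^-\A^0\subset\A^0T^-$. For $y\in T^-$, the commutator
$[E_{i,m},y]$ is a torsion element of $\N^-\otimes\A^0$, and so lies in
$T^-\A^0$. Hence $\B_tT^-$ is a two-sided ideal, and
$T=\B_tT^-+\B_tT^+$. It follows that $Y$ is spanned by the images of
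$\bT^\pm$. The part of $\N^\pm$ with $l=0$ is defined by relations not
containing $t$, so it has no torsion.

(c) The substitution $E_0(z)\mapsto zE_0(z)$, $F_0(z)\mapsto z^{-1}F_0(z)$ is
an automorphism of $\B_t$, because $C=1$. It preserves $\bT$ and $\I$, and acts
on degrees by $(l,m)\mapsto(l,m+l)$.

Since $\theta(K)=C$, the map $\theta$ induces an automorphism of
$\UU'_a(1,1)$ for every $a\in\CC^\times$. For $a=\mu$ it preserves $\I$, and by
(\ref{deg}) it acts on degrees by $(l,m)\mapsto(-m,l)$. It remains to show
$\theta\bT=\bT$. Let $\cal F$ be the free product of two copies of $U'/(C-1)$,
with scalars extended to $\OO$. It maps onto $\B_t$ through $\iota_h$ and
$\iota_v$. Let $\Theta$ be its automorphism which sends the first copy to the
second by the identity, and the second to the first by $\chi^{-1}$. By
Proposition \ref{pro:theta}, $\Theta$ induces $\theta$ on every
$\UU'_a(1,1)$. By (\ref{count}), the inverse image of $T$ in $\cal F$ consists
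of the elements which vanish in $\UU'_a(1,1)$ for all but finitely many $a$.
This set is stable under $\Theta^{\pm1}$, as required.
\end{proof}

We can now strengthen \cite[Theorem 1]{M1}.

\begin{thm}\label{thm:ker}
For $n\ge2$ and $\e=\pm1$, the kernel of $\ev_\e$ is generated by $K-1$. Thus
$\ev_\e$ induces an embedding
\[
\UU_{(\m C^2)^\e}/(k_0\cdots k_n-1)\hookrightarrow\hat U_q(\gl).
\]
\end{thm}

\begin{proof}
By Proposition \ref{pro:flat}, the $\N^\pm$ are flat over $\OO$. They remain
flat after the base change $t\mapsto(\m C^2)^\e$. By Proposition
\ref{pro:tri}, the algebra on the left is therefore a torsion free
$\CC[C^{\pm1}]$ module. Let $x$ be a non-zero element of it. By (\ref{count})
there is $c$ such that neither $c$ nor $\m c$ is a root of unity and $x$ is
non-zero modulo $C-c$. By Proposition \ref{pro:ann}, $\ev_\e(x)$ acts
non-trivially on a Verma module with $C=c$. Hence $\ev_\e(x)\ne0$.
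\end{proof}

\Sect{V}{Necessity of the condition $\mu=(\m C^2)^{\pm1}$}

Saito's level 1 modules exist for arbitrary $\mu$, so a converse of Miki's
theorem for a single module needs a hypothesis on the highest weight. The pole
counting below is in the spirit of the description of evaluation modules of
$U_q(\widehat{sl_{n+1}})$ in \cite{CP}.

\begin{thm}\label{thm:conv}
Let $V$ be a highest weight module of $U_q(\gl)$ with
$\bar k_iv=\lambda_iv$, and put $c=\lambda_0\cdots\lambda_n$. Assume
\[
\lambda_i^2\ne1,\qquad(q\lambda_i\lambda_{i+1})^2\ne1\qquad(0\le i\le n).
\]
If $n=2$, assume also $q\lambda_i^2\ne\mu^{\pm1}$ for all $i$. Then the action
of $U$ on $V$ extends to $\UU_\mu$ if and only if $\mu=(\m c^2)^{\pm1}$.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{pro:ev}. Suppose that an extension is given.

{\it Step 1.}
Let $V_\beta$ be the weight space for $k_1,\dots,k_n,D$ whose weight is the
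highest weight minus $\beta\in Q_+$. If some $\alpha_i$ does not occur in
$\beta$, then $V_\beta$ is spanned by monomials in the $f_j$ applied to $v$.
This is because the additional Heisenberg generators can be chosen to commute
with $U'$ and have weights in $\Z\delta$.

The elements $\iota_h(h_{1,\pm1})$ preserve the line $V_0$, and their
commutator is $[2](K-K^{-1})/(q-q^{-1})$. Hence $Kv=\pm v$. Changing the signs
of $E_0(z)$ and $k_0$ if necessary, we may assume $Kv=v$. Replace $V$ by the
submodule ${\rm Ker}(K-1)$, which contains $Uv$, and pull the action back by
$\theta$. From now on the toroidal generators refer to this new action. Then
$C=1$, and $E_{i,0},F_{i,0},k_i$ act as $e_i,f_i,\bar k_i$. By (\ref{deg}),
$E_{i,m}$, $F_{i,m}$ and $h_{i,r}$ send $V_\beta$ to $V_{\beta-\alpha_i}$,
$V_{\beta+\alpha_i}$ and $V_\beta$, respectively.

Let $u\ne0$ satisfy $E_i(z)u=0$ and $\phi_i^\pm(z)u=\Psi^\pm(z)u$. For a
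polynomial $p$, relation (\ref{ef}) gives
\begin{equation}
(q-q^{-1})E_i(z)\oint p(w)F_i(w)u=p(z)(\Psi^-(z)-\Psi^+(z))u.\label{pole}
\end{equation}
Suppose that $\Psi^\pm$ are the expansions at $0$ and $\infty$ of one rational
function $\Psi$. Then the right hand side vanishes only if $p\Psi$ is a
polynomial. In particular, if $\Psi$ has two poles, counted with multiplicity,
then $F_{i,0}u$ and $F_{i,1}u$ are linearly independent.

{\it Step 2.}
As $\lambda_i^2\ne1$, the space $V_{\alpha_i}$ is the line spanned by $f_iv$.
By (\ref{he}), $F_i(z)v=\delta(x_i/z)f_iv$ for some $x_i\in\CC^\times$. By
(\ref{pole}), the eigenvalue of $\phi_i^\pm(z)$ on $v$ is
\[
\Psi_i(z)=\lambda_i\frac{z-y_i}{z-x_i},\qquad y_i=\lambda_i^{-2}x_i\ne x_i.
\]
For adjacent $i,j$, the vector $f_jv$ is killed by $E_i(z)$, and the eigenvalue
of $\phi_i^\pm(z)$ on it is
\[
\Psi_{ij}(z)=q\lambda_i
\frac{(z-y_i)(z-q^{-1}\kappa_{ji}x_j)}{(z-x_i)(z-q\kappa_{ji}x_j)}.
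\]
Write $j\to i$ if $y_i=q\kappa_{ji}x_j$. We claim that exactly one of $j\to i$
and $i\to j$ holds. Both together would give $(q\lambda_i\lambda_j)^2=1$.

Suppose that neither holds. The equalities $x_i=q^{-1}\kappa_{ji}x_j$ and
$x_j=q^{-1}\kappa_{ij}x_i$ are incompatible, so by symmetry we may assume that
$\Psi_{ij}$ has two poles. Then $F_{i,0}f_jv$ and $F_{i,1}f_jv$ span
$V_{\alpha_i+\alpha_j}$, which has dimension at most two. Choose a linear
combination $A_j$ of $h_{i,1},h_{j,1},1$ such that
\begin{equation}
A_jv=0,\qquad[A_j,F_l(w)]=\delta_{jl}\,wF_l(w)\quad(l=i,j).\label{A}
\end{equation}
It acts as $x_j$ on the two spanning vectors, hence also on $f_jf_iv$. This
means $(F_{j,1}-x_jF_{j,0})f_iv=0$. By (\ref{pole}), $(z-x_j)\Psi_{ji}(z)$ is a
polynomial. This forces $i\to j$, a contradiction.

{\it Step 3.}
We have oriented the Dynkin diagram. We show that there is no sink, that is, no
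$i$ with $j\to i$ and $k\to i$, where $\{j,k\}=\{i-1,i+1\}$.

Suppose there is one, and let $n=2$. We may assume $j\to k$. Then
$\kappa_{ji}x_j=\kappa_{ki}x_k$ and $x_k=q\lambda_k^2\kappa_{jk}x_j$. Hence
$q\lambda_k^2=\kappa_{ji}\kappa_{ik}\kappa_{kj}=\mu^{\pm1}$, which was
excluded.

Let $n\ge3$, so that $j$ and $k$ are not adjacent. We do not have $i\to j$, and
$x_j=q^{-1}\kappa_{ij}y_i\ne q^{-1}\kappa_{ij}x_i$. Thus $\Psi_{ji}$ has two
poles, and so has $\Psi_{ki}$. Applying $E_j(z)E_k(z')$ and using
(\ref{pole}), we see that the four vectors
\[
F_{j,a}F_{k,b}f_iv\qquad(a,b\in\{0,1\})
\]
are linearly independent. They span $V_{\alpha_i+\alpha_j+\alpha_k}$, whose
dimension is at most four since $f_jf_k=f_kf_j$. Define $A_i$ as in (\ref{A}),
now using the three indices $i,j,k$. It acts on this space as $x_i$, so
\[
(F_{i,1}-x_iF_{i,0})f_jf_kv=0.
\]
The vector $f_jf_kv$ is non-zero and is killed by $E_i(z)$. The eigenvalue of
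$\phi_i^\pm(z)$ on it is
\[
q^2\lambda_i\frac{(z-q^{-2}y_i)^2}{(z-x_i)(z-y_i)}.
\]
The pole at $y_i$ contradicts (\ref{pole}).

Therefore either $i\to i+1$ for all $i$, or $i+1\to i$ for all $i$. Multiplying
the corresponding $n+1$ equalities gives $c^{-2}=\m\mu^{\pm1}$.
\end{proof}

For given $c$ and $\mu$, the hypotheses hold for generic $\lambda_i$ with
product $c$. Taking a Verma module, we see that neither Theorem 1 of \cite{M1}
nor its corollary extends to any other value of the parameter.

\begin{cor}
Let $c,\mu\in\CC^\times$. The action of $U$ extends to $\UU_\mu$ on every
highest weight module of $U_q(\gl)$ with $C=c$ if and only if
$\mu=(\m c^2)^{\pm1}$.
\end{cor}

\appendix
\section*{Appendix A.\quad Proof of Lemma \ref{lem:sym}}

(1) The map $\rho_{\beta\alpha}$ is a tensor product over $i$, so we fix $i$
and omit it. Let $x_1,\dots,x_k$ be the list of the $z_a$ and the $cw_b$. We
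may assume $k\ge1$. Attach the sign $\e_a=1$ to the former and $\e_a=-1$ to the
latter, and let $G\subset S_k$ be the subgroup preserving the signs. Let $B$ be
the algebra generated by $p_r=\sum_a\e_ax_a^r$ $(r\ge N)$, and put
$\Lambda=\CC[x]^{S_k}$. For $r_1,\dots,r_k\ge0$,
\[
\det(p_{N+r_s+t-1})_{1\le s,t\le k}
=\pm(x_1\cdots x_k)^N\det(x_a^{r_s})\prod_{a<b}(x_a-x_b).
\]
The determinants $\det(x_a^{r_s})$ span the antisymmetric polynomials. Hence
$B$ contains $\Delta\Lambda$, and therefore $\Delta\Lambda B$, where
$\Delta=(x_1\cdots x_k)^N\prod_{a<b}(x_a-x_b)^2$.

The ring $\CC[x]^G$ is finite over its subring $\Lambda B$. The stabilizer of
$p_N$ in $S_k$ is $G$, so by Galois theory the two rings have the same fraction
field. Thus $\Lambda B$ contains a non-zero ideal of $\CC[x]^G$. We conclude
that $B\supset\Delta_+\CC[z,w]^G$ for some $\Delta_+\ne0$.

Apply the same argument to the $z_a^{-1}$ and the $cw_b^{-1}$. It shows that the
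algebra generated by the images of the $P_r$ $(r\le-N)$ contains
$\Delta_-\CC[z^{-1},w^{-1}]^G$ for some $\Delta_-\ne0$. Products of elements of
these two spaces span the ideal generated by $\Delta_+\Delta_-$ in the ring of
$G$ invariant Laurent polynomials.

(2) Suppose that $\rho_{\beta\alpha}$ and $\rho_{\beta'\alpha'}$ have the same
kernel. Then the two fields of rational functions embed in a common field in
such a way that the two maps agree. Marking the second set of variables by
primes, we have for each $i$
\[
\sum_az_{i,a}^r+\sum_b(cw'_{i,b})^r=\sum_a(z'_{i,a})^r+\sum_b(cw_{i,b})^r
\qquad(r\ge N).
\]
By the Vandermonde determinant, the two lists of non-zero elements agree up to
order. The $z_{i,a}$ are distinct and differ from all the $cw_{i,b}$, so each of
them is one of the $z'_{i,a}$. By symmetry $\alpha=\alpha'$. Comparing the
lengths of the lists gives $\beta=\beta'$.\qed

\end{document}
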